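# The Size of Craig Interpolants in Satisfiability Modulo Linear Arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interpolating SMT solvers aim to produce an interpolant at little more than the cost of a proof. We determine when short interpolants can exist for linear arithmetic and its combination with uninterpreted functions.

First, for integer arithmetic, and for rational arithmetic with uninterpreted functions, we give pairs of formulas with tree-like proofs of length $O(n)$ whose quantifier-free interpolants all have size $\Omega(2^n)$. The bound is unconditional. It holds for interpolants with sharing, if-then-else, products and division by constants. Second, interpolation for rational arithmetic alone reduces in polynomial time to propositional interpolation. Third, only one operation is missing in the hard cases: division by a number that the interpolant itself computes in binary. With it, every pair has an interpolant whose arithmetic part has polynomial size and whose Boolean part is computable in the polynomial hierarchy.

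## 1. Introduction

Craig interpolants are a standard source of invariants and abstractions in model checking [McMillan 2003]. In propositional logic they are cheap: a resolution proof yields an interpolant of linear size, provided that subformulas are shared.

Cimatti, Griggio and Sebastiani [2009] sought the same for SMT solvers, without giving up the algorithms that make them fast. They obtained it for rational arithmetic, difference logic and UTVPI. They also treated combinations of convex theories, by restricting how the solver reasons about *mixed* atoms, which relate local symbols of the two input formulas. Later work reached full integer arithmetic [Brillout et al. 2010; Griggio et al. 2011] and proofs with mixed atoms [Christ et al. 2013], but without a polynomial bound in general.

Is the remaining blow-up a defect of the algorithms, or do short interpolants fail to exist? An interpolant with sharing is a circuit, and a superpolynomial lower bound for propositional interpolants would imply $\mathrm{NP}\not\subseteq\mathrm{P/poly}$. The lower bounds we know of therefore either restrict the language of interpolants or rest on complexity assumptions. We show that in arithmetic neither is necessary. Our contributions are:

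1. **An unconditional exponential lower bound** for $\mathcal{LA}(\mathbb Z)$ and for $\mathcal{LA}(\mathbb Q)\cup\mathcal{EUF}$ (Theorem 3.3). It applies to pairs with linear-length proof trees whose mixed atoms merely compare two variables. In these theories no algorithm can interpolate in time polynomial in the proof.

2. **A polynomial-time reduction** from interpolation in $\mathcal{LA}(\mathbb Q)$ to propositional interpolation (Theorem 4.3). Rational arithmetic has polynomial-size interpolants if and only if propositional logic does. For conjunctions, even the strongest interpolant can be built in polynomial time.

3. **A matching upper bound** for $\mathcal{LA}(\mathbb Z)\cup\mathcal{EUF}$ and $\mathcal{LA}(\mathbb Q)\cup\mathcal{EUF}$ (Theorem 5.2). Once *symbolic division* is allowed, polynomially many arithmetic operations and function applications suffice. Any further superpolynomial lower bound would imply $\mathrm{NP}\not\subseteq\mathrm{P/poly}$. Over the integers this cannot be obtained by quantifier elimination, which stays exponential (Proposition 5.5).

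**Content.** §2 fixes notation and reviews known bounds. §3 proves the lower bound, §4 treats $\mathcal{LA}(\mathbb Q)$, and §5 treats the integers and combined theories. §6 concludes. The sources of our techniques are discussed where they are used.

## 2. Background and state-of-the-art

### 2.1 Theories, proofs and interpolants

Let $\mathbb D$ be $\mathbb Q$ or $\mathbb Z$. A formula of $\mathcal{LA}(\mathbb D)$ is a Boolean combination of Boolean variables and of linear equalities and inequalities over $\mathbb D$. Coefficients are integers written in binary. In $\mathcal{LA}(\mathbb D)\cup\mathcal{EUF}$, terms may also contain uninterpreted functions $\mathbb D^r\to\mathbb D$.

A *form* is an affine function with integer coefficients. The constant term counts as a coefficient.

Let $A\wedge B$ be unsatisfiable. A variable or function symbol is *shared* if it occurs in both formulas, and *local* otherwise. An *interpolant* for $(A,B)$ is a quantifier-free $I$ such that

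- (i) $A\models I$;
- (ii) $I\wedge B\models\bot$;
- (iii) all variables and uninterpreted symbols of $I$ are shared.

A *proof* is a resolution refutation whose leaves are input clauses or *theory lemmas*, that is, clauses valid in the theory. It is *tree-like* if every derived clause is used once. An atom is *mixed* if it contains a local symbol of $A$ and a local symbol of $B$.

### 2.2 The language of interpolants

**Definition 2.1.** A *circuit* is a directed acyclic graph with numeric and Boolean nodes and a Boolean output. Each node is one of the following:

- a variable or an integer constant;
- a sum, or a multiplication by an integer constant;
- a division by a positive integer constant, exact over $\mathbb Q$ and rounded down over $\mathbb Z$;
- a comparison $t\le t'$, a Boolean connective, or a term $\mathrm{ite}(b,t,t')$;
- an application of an uninterpreted function.

Its *size* is the number of nodes and edges plus the bit lengths of the constants that label its nodes.

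Circuits express the usual output languages of interpolating solvers, including `let`, `ite`, `div`, `mod`, ceilings and divisibility predicates. We also use two extensions.

- A circuit *with products* may multiply two numeric nodes.
- A circuit *with symbolic division* may divide a numeric node by a positive integer whose binary digits are Boolean nodes. The digit string zero is read as one.

*Multiplication* by a number given in binary needs no extension, since doubling, $\mathrm{ite}$ and addition suffice.

### 2.3 Known bounds on interpolant size

Pudlák [1997] gave polynomial-size interpolants for resolution and cutting planes. Over $\mathbb Z$, interpolants built only from inequalities and divisibility predicates can be exponentially large; see [Rümmer 2026]. Griggio et al. [2011] avoid this blow-up for cutting-plane proofs by allowing ceilings.

With division by constants, quantifier-free interpolants also exist for $\mathcal{LA}(\mathbb Z)\cup\mathcal{EUF}$ [Brillout et al. 2011; Bruttomesso et al. 2014]. Mundici [1984] related the size of propositional interpolants to $\mathrm{NP}\cap\mathrm{coNP}$. Under cryptographic assumptions, strong propositional proof systems do not admit polynomial interpolation [Krajíček and Pudlák 1998; Bonet et al. 2000].

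## 3. From short proofs to exponential interpolants

### 3.1 The formulas and their proofs

Let $p_1,\dots,p_n$ be shared Boolean variables. They encode the number
$$P=2^n+\sum_{i=1}^n p_i2^{n-i}\in[2^n,2^{n+1}).$$
For numeric variables $t=(t_0,\dots,t_n)$, put
$$\mathrm{Mul}(t)=\bigwedge_{i=1}^n(\neg p_i\vee t_i=2t_{i-1}+t_0)\wedge(p_i\vee t_i=2t_{i-1}).$$
This is Horner's rule, and it forces $t_n=Pt_0$.

In $\mathcal{LA}(\mathbb Z)$, with $x$ shared, let
$$
\begin{aligned}
A_n&=\mathrm{Mul}(a)\wedge a_n=x,\\
B_n&=\mathrm{Mul}(l)\wedge\mathrm{Mul}(u)\wedge u_0=l_0+1\wedge l_n<x\wedge x<u_n .
\end{aligned}
$$
Thus $A_n$ says that $P$ divides $x$, and $B_n$ says that it does not.

In $\mathcal{LA}(\mathbb Q)\cup\mathcal{EUF}$, with $x,c,f$ shared, let
$$
\begin{aligned}
A'_n&=\mathrm{Mul}(a)\wedge a_n=x\wedge f(a_0)=c,\\
B'_n&=\mathrm{Mul}(b)\wedge b_n=x\wedge f(b_0)\ne c .
\end{aligned}
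$$
These say $f(x/P)=c$ and $f(x/P)\neq c$.

**Lemma 3.1.** *Both $A_n\wedge B_n$ and $A_n'\wedge B_n'$ have tree-like proofs with $O(n)$ clauses of bounded width. Every mixed atom is an equality or inequality between two variables of the input.*

*Proof.* Let $s,t$ be two chains constrained by $\mathrm{Mul}$, and let $\lhd$ be $\le$ or $<$. Fix $i$ and a value of $p_i$. The two equations selected by that value, together with $s_0\lhd t_0$ and $s_{i-1}\lhd t_{i-1}$, imply $s_i\lhd t_i$ over $\mathbb Q$. This gives two theory lemmas, one for each value. Resolving them with four input clauses, and then on $p_i$, yields
$$\neg(s_0\lhd t_0)\vee\neg(s_{i-1}\lhd t_{i-1})\vee(s_i\lhd t_i).$$
Resolving these clauses in order yields
$$\neg(s_0\lhd t_0)\vee(s_n\lhd t_n).\tag{1}$$

For the first pair, use the lemma $u_0\neq l_0+1\vee a_0\le l_0\vee u_0\le a_0$. Two instances of (1) give $a_n\le l_n\vee u_n\le a_n$. Each disjunct contradicts two unit clauses of the input.

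For the second pair, use the lemma $a_0<b_0\vee b_0<a_0\vee a_0=b_0$. The first two disjuncts are refuted by (1) and $a_n=x=b_n$. The third is refuted by congruence for $f$. ∎

### 3.2 The lower bound

Over $\mathbb Z$ we use the fact that a circuit is eventually periodic. Periods have been used to bound quantifier elimination from below [Haase et al. 2024]. Here one circuit must serve for all values of $P$, although each value alone needs only a small period.

**Lemma 3.2.** *Let $C$ be a circuit over $\mathbb Z$ with one numeric input $x$ and no other variables or function symbols. Products and symbolic division are allowed. One can choose a possible divisor at each division node so that, with $D$ the product of these divisors, $C$ is constant on all sufficiently large $x\equiv1\pmod D$.*

*Proof.* Process the nodes in topological order, starting with $D=1$. We maintain the following invariant for $x=1+Dt$ and all large integers $t$. Every processed numeric node is a polynomial in $t$ with integer coefficients, and every processed Boolean node is constant.

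Sums, products, connectives and $\mathrm{ite}$ preserve the invariant. So do comparisons, because the sign of a polynomial is eventually constant.

At a division node the divisor is some constant $d$ for large $t$, and the dividend is a polynomial $q(t)$. Substitute $t=dt'$, which replaces $D$ by $Dd$. All non-constant coefficients of $q(dt')$ are divisible by $d$. Hence $\lfloor q(dt')/d\rfloor$ is a polynomial in $t'$ with integer coefficients. ∎

**Theorem 3.3.** *Every circuit with products that is an interpolant for $(A_n,B_n)$ in $\mathcal{LA}(\mathbb Z)$, or for $(A'_n,B'_n)$ in $\mathcal{LA}(\mathbb Q)\cup\mathcal{EUF}$, has size $\Omega(2^n)$.*

*Proof.* Let $I$ be such a circuit, and let $D$ be the product of the constants at its division nodes. We show that every prime $P\in[2^n,2^{n+1})$ divides $D$. By the prime number theorem, $\log_2D=\Omega(2^n)$ then follows, and the size of $I$ is at least $\log_2 D$.

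Suppose such a prime $P$ does not divide $D$, and fix the $p_i$ to encode it.

*Over $\mathbb Z$.* By Lemma 3.2, $I$ is constant on large $x\equiv1\pmod D$. This progression contains arbitrarily large multiples of $P$, on which $I$ is true by (i). It also contains arbitrarily large non-multiples, on which $I$ is false by (ii). This is a contradiction.

*Over $\mathbb Q$.* Put $x=1$ and $c=0$. Let $f_0$ be identically zero, and let $f_1$ differ from it only by $f_1(1/P)=1$. Then $I$ is true under $f_0$ by (i), and false under $f_1$ by (ii).

Under either function, every numeric node takes a value in the ring $\mathbb Z[1/D]$, which does not contain $1/P$. So $f$ is never applied to $1/P$. By induction on the nodes, the two evaluations coincide. This is again a contradiction. ∎

### 3.3 Discussion

Lemma 3.1 and Theorem 3.3 leave a solver two options. If it may learn mixed inequalities, its interpolants must sometimes be exponentially larger than its proofs. If it uses a proof format that has polynomial interpolation into circuits, then its proofs for these pairs have size $2^{\Omega(n)}$. Thus the overhead of interpolation over plain solving is exponential in the worst case, whichever algorithm is used.

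Cimatti et al. leave non-convex combinations open. For $\mathcal{LA}(\mathbb Z)\cup\mathcal{EUF}$, the bound already holds for *conjunctions of literals*. Make each $p_i$ an integer variable with $0\le p_i\le1$. Replace step $i$ of each chain by
$$g(0)=0\wedge g(1)=t_0\wedge t_i=2t_{i-1}+g(p_i),$$
with a fresh local symbol $g$. The proof of Theorem 3.3 is unchanged. So a single theory lemma can require an exponential interpolant.

## 4. From propositional interpolation to $\mathcal{LA}(\mathbb Q)$ interpolation

We now show that rational arithmetic alone has no obstacle of this kind. From here on we treat a Boolean variable as the atom $z\ge1$ for a numeric variable $z$. A circuit recovers $z$ from a shared Boolean $p$ as $\mathrm{ite}(p,1,0)$.

### 4.1 Small witnesses

Existential quantifiers in linear arithmetic have small affine witnesses. Over $\mathbb Z$ this is the basis of the elimination procedure of Haase et al. [2024]. We derive the version we need from the following theorem of Cook et al. [1986].

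*Let $M$ be an integer matrix with $k$ columns and all minors at most $\Gamma_0$ in absolute value. If $My\le b$ has an integer solution, then every real solution is within $\ell_\infty$-distance $k\Gamma_0$ of an integer solution.*

For $k\ge1$ and $H\ge 2$, put
$$\Gamma_0=\big((k+1)(H+1)\big)^{k+1},\qquad \Gamma=(k+1)\Gamma_0^2,\qquad N_0=(k+1)H\Gamma .$$
A *small witness* is a map $v\mapsto(Uv+u)/\delta$, where $\delta\ge1$ and all entries of $U,u,\delta$ are integers of absolute value at most $\Gamma$.

**Lemma 4.1.** *Let $\varphi(v,y)$ be a Boolean combination of linear inequalities with coefficients bounded by $H$, where $y$ has $k$ coordinates. Let $v$ be a vector over $\mathbb D$ such that $\varphi(v,y)$ has a solution $y\in\mathbb D^k$. Then it has a solution $(Uv+u)/\delta\in\mathbb D^k$ given by a small witness.*

*Proof.* Fix the truth values of the atoms at a solution. This gives a system of weak and strict inequalities that implies $\varphi$.

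A minimal face of a nonempty polyhedron is the solution set of a subsystem of equations. Choose a maximal nonsingular submatrix of that subsystem and set the other coordinates to zero. By Cramer's rule, the resulting *basic solution* is an affine function of $v$. Its numerator coefficients and its denominator are determinants, which below have order at most $k+1$ and are bounded by $\Gamma_0$.

Over $\mathbb Q$, require slack $\varepsilon$ in each strict row, add $\varepsilon\le1$, and maximize $\varepsilon$. The optimum is positive and is attained at a basic solution.

Over $\mathbb Z$, replace each strict row by a weak one with its constant shifted by one. Take a basic solution $y^*=(Uv+u_0)/\delta$, and an integer solution $y$ within distance $k\Gamma_0$ of it. Put $u=u_0+\delta(y-y^*)$. This is an integer vector with entries at most $\Gamma$. ∎

The bound depends neither on the number of atoms nor on the length of $v$.

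Write $v\approx_Nv'$ if every form with coefficients bounded by $N$ has the same sign (negative, zero or positive) at $v$ and at $v'$. Substituting a small witness into an atom of $\varphi$ and clearing $\delta$ gives coefficients bounded by $N_0$. Hence, evaluating over $\mathbb Q$,
$$v\approx_{N_0}v'\quad\Longrightarrow\quad\Big(\varphi\big(v,\tfrac{Uv+u}{\delta}\big)\iff\varphi\big(v',\tfrac{Uv'+u}{\delta}\big)\Big).\tag{2}$$

### 4.2 Fingerprints

Frank and Tardos [1987] replace a rational vector by one of small bit length that gives the same signs to all small forms. We need to carry out their construction *inside* an interpolant, where unbounded numbers can only be added and compared. Fournier and Koiran [2000] locate points in this model with the help of an NP oracle. The next lemma needs no oracle.

We use the following result of Lenstra, Lenstra and Lovász [1982]. *Given $\alpha\in\mathbb Q^d$ and a rational $\varepsilon\in(0,1)$, one can find in polynomial time $h\in\mathbb Z^d$ and an integer $q$ with $1\le q\le2^{d^2}\varepsilon^{-d}$ and $\|q\alpha-h\|_\infty\le\varepsilon$.*

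**Lemma 4.2.** *In time polynomial in $m$ and $\log N$, one can construct a division-free circuit with several Boolean outputs that does the following. On input $v\in\mathbb D^m$, its outputs encode a rational vector $\tilde v\approx_Nv$.*

We call $\tilde v$ the *fingerprint* of $v$.

*Proof.* Put $d=m+1$, $\varepsilon=1/(4dN)$ and $Q=2^{d^2}\varepsilon^{-d}$. Start with $w=(1,v)$ and perform $d$ rounds. A round with $w=0$ outputs $h=0$. Any other round proceeds as follows.

1. Compute $M=\|w\|_\infty$ by comparisons and $\mathrm{ite}$.
2. Compute the bits of a dyadic vector $\alpha$ with $\|\alpha-w/M\|_\infty\le\varepsilon/Q$. This is long division: repeatedly double a remainder, compare it with $M$, and subtract $M$ if possible.
3. Run the Lenstra–Lenstra–Lovász algorithm on $\alpha$, using Boolean gates. This gives the bits of $q\le Q$ and $h$ with $\|qw/M-h\|_\infty\le2\varepsilon$.
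4. Output $h$, and replace $w$ by $w'=qw-Mh$.

If $w_i\in\{0,M,-M\}$, then $qw_i/M$ is an integer within $2\varepsilon<1$ of $h_i$, so $w'_i=0$. The support of $w$ therefore shrinks in every round, and $w=0$ at the end.

Let $a\in\mathbb Z^d$ have entries bounded by $N$. Then
$$q\,(a\cdot w)=M\,(a\cdot h)+a\cdot w',\qquad |a\cdot w'|\le dN\cdot2\varepsilon M=M/2 .$$
So $a\cdot w$ has the sign of $a\cdot h$ if that integer is nonzero, and the sign of $a\cdot w'$ otherwise.

Let $h^1,\dots,h^d$ be the outputs of the rounds. It follows that $a\cdot(1,v)$ has the sign of the first nonzero $a\cdot h^j$, and is zero if there is none. Since $|a\cdot h^j|\le dNQ$, this is also the sign of $a\cdot z$, where
$$z=\sum_{j=1}^d(dNQ+1)^{d-j}h^j .$$
Taking $a=(1,0,\dots,0)$ shows that $z_0>0$. The circuit outputs the bits of $z$, which encode $\tilde v=(z_1,\dots,z_m)/z_0$. ∎

### 4.3 The reduction

Let $A(x,y)$ and $B(x,y')$ be formulas of $\mathcal{LA}(\mathbb Q)$, each with at most $k$ local variables and with coefficients bounded by $H$. Let $F$ be the fingerprint circuit for $x$ with $N=N_0$.

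Let $A^\flat$ be a polynomial-size propositional formula stating the following: its shared bits encode a rational vector $\tilde x$, its local bits encode a small witness, and $A(\tilde x,(U\tilde x+u)/\delta)$ holds. Define $B^\flat$ in the same way, with the same shared bits and different local ones.

**Theorem 4.3.** *The formulas $A^\flat,B^\flat$ and the circuit $F$ can be constructed in polynomial time. If $A\wedge B$ is unsatisfiable, so is $A^\flat\wedge B^\flat$. For every propositional interpolant $J$ of $(A^\flat,B^\flat)$, the circuit $J(F(x))$ is an interpolant for $(A,B)$.*

*Proof.* The time bound follows from Lemma 4.2, since $\log N_0$ is polynomial. A model of $A^\flat\wedge B^\flat$ encodes a model of $A\wedge B$.

(i) Suppose $A(x,y)$ holds. By Lemma 4.1, a small witness works at $x$. By (2), it works at $\tilde x$. So $F(x)$ extends to a model of $A^\flat$, and $J(F(x))$ is true.

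(ii) Likewise, if $B(x,y')$ holds, then $F(x)$ extends to a model of $B^\flat$, and $J(F(x))$ is false.

(iii) The circuit mentions only $x$. ∎

**Corollary 4.4.**

*(a) All unsatisfiable pairs in $\mathcal{LA}(\mathbb Q)$ have polynomial-size interpolants if and only if all propositional ones do.*

*(b) If $A$ is a conjunction of $\mathcal{LA}(\mathbb Q)$-literals, a circuit equivalent to $\exists y\,A$ can be constructed in polynomial time.*

*Proof.* (a) One direction is Theorem 4.3. For the other, a circuit with only Boolean inputs and no function symbols computes numbers of polynomial bit length. It therefore has an equivalent Boolean circuit of polynomial size.

(b) By Lemma 4.1 and (2), $\exists y\,A$ has the same value at $x$ and $\tilde x$. Compose $F$ with a Boolean circuit for a polynomial-time decision procedure based on linear programming. ∎

Kroening and Weissenbacher [2007] lift propositional interpolation to the theory of equality by translating proofs. Theorem 4.3 lifts it to all of $\mathcal{LA}(\mathbb Q)$ and never inspects a proof. Unlike the graph-based interpolants of Cimatti et al., its output does not stay within difference logic or UTVPI.

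## 5. Computing interpolants for combined theories with symbolic division

With symbolic division, the pairs of §3 have the short interpolants $x\bmod P=0$ and $f(x/P)=c$. We show that this one operation suffices for every pair. The difficulty is that exponentially many function values and moduli may be relevant, and only polynomially many can be inspected.

We adapt an argument from query complexity [Blum and Impagliazzo 1987; Tardos 1989]. Repeatedly choose a possible certificate for $A$ and test it. Each test reveals part of any certificate for $B$. Over $\mathbb Z$ the residues of a number are not independent of its position among the linear constraints, and most of the work lies in handling this.

### 5.1 The procedure

Introduce local variables so that every application in $A$ or $B$ occurs in an equation $r=g(s)$ at the top level. Here $r$ is a local variable and $s$ is a tuple of local variables. Let $A_0(x,y)$ and $B_0(x,y')$ be the remaining arithmetic parts, with equalities written as pairs of inequalities.

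Let $k$ bound the arities and the numbers of local variables and applications in each formula. Let $H$ bound the coefficients. Take $\Gamma$ and $N_0$ from §4.1.

A *table* $T$ is a list of entries $(g,\sigma,\rho)$, each recording that $g(\sigma)=\rho$ for a shared symbol $g$. Let $v$ list $x$ and all numbers in $T$. Define $A_T(v,y)$ as the conjunction of:

- $A_0(x,y)$;
- $s_1=s_2\to r_1=r_2$, for any two applications $r_1=g(s_1)$ and $r_2=g(s_2)$ of the same symbol in $A$;
- $s=\sigma\to r=\rho$, for every application $r=g(s)$ in $A$ and every entry $(g,\sigma,\rho)$.

Define $B_T(v,y')$ likewise. These are formulas of $\mathcal{LA}(\mathbb D)$, in which the numbers of the table are variables.

**Lemma 5.1.** *Suppose $A\wedge B$ is unsatisfiable, and $A_T(v,y)$ and $B_T(v,y')$ hold. Then $A$ and $B$ apply some shared symbol $g$ to the same tuple of values, and $T$ has no entry for $g$ at that tuple.*

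*Proof.* Otherwise, whenever $A$ and $B$ apply a symbol to the same tuple, both results equal the one in the table. The applications of $A$ and $B$ then define partial functions. Any total extensions of these give a model of $A\wedge B$. ∎

The number of rounds will be
$$R=k+(k+1)\lceil\log_2\Gamma\rceil+1 .$$
Let $m=|x|+Rk(k+1)$, which bounds the length of $v$ throughout. Put
$$E=\Gamma m(mN_0)^m,\qquad E'=kmH\Gamma^3E,\qquad \tau=2k^2\Gamma(m+k)N_0E',\qquad N=N_0(1+\tau).$$
The values $R$, $m$ and $\log N$ are polynomial in the size of $(A,B)$.

> **Algorithm 1: the interpolant, as a program in the shared symbols**
>
> Start with $T$ empty and $\Delta=1$. Repeat $R$ times:
>
> 1. Compute the fingerprint $\tilde v\approx_Nv$. Over $\mathbb Z$, also compute the bits of $v\bmod\Delta$.
> 2. Find a small witness $(U,u,\delta)$ for which some vector $w$ over $\mathbb D$ satisfies all of the following:
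>    - $w\approx_N\tilde v$ and, over $\mathbb Z$, $w\equiv v\pmod\Delta$;
>    - $(Uw+u)/\delta\in\mathbb D^k$;
>    - $A_T(w,(Uw+u)/\delta)$ holds.
>
>    If there is no such witness, return **false**.
> 3. Compute $y=(Uv+u)/\delta$, rounding down over $\mathbb Z$. For each application of a shared symbol in $A$, evaluate the symbol at its arguments in $y$ and add the entry to $T$. Replace $\Delta$ by $\Delta\delta$.
>
> Return **true**.

Step 2 reads and writes only bits. We call the function it computes the *control*.

**Theorem 5.2.** *Let $(A,B)$ be an unsatisfiable pair of size $n$ in $\mathcal{LA}(\mathbb D)\cup\mathcal{EUF}$, with $\mathbb D\in\{\mathbb Q,\mathbb Z\}$. Then Algorithm 1 defines an interpolant for $(A,B)$ that is a circuit with symbolic division.*

*Apart from $R$ copies of the control, the circuit can be constructed in time $n^{O(1)}$. The control has $n^{O(1)}$ input and output bits and is computable in polynomial time with a $\Sigma_2^p$ oracle.*

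*Proof, except for (ii).* Each round adds a fixed number of entries, so the loop can be unrolled. Steps 1 and 3 use Lemma 4.2, multiplication by numbers given in binary, and symbolic division by $\delta\le\Gamma$ and $\Delta\le\Gamma^R$. The bits of a remainder are obtained by comparisons. The output is the conjunction of the success flags of step 2.

Over $\mathbb Q$ the control may take $w=\tilde v$, by (2). Over $\mathbb Z$, fix a witness. The conditions on $w$, after adding variables for the quotients by $\Delta$ and $\delta$, are linear. They have polynomially many unknowns and coefficients of polynomial bit length. By Lemma 4.1, applied without parameters, $w$ can be taken of polynomial bit length. The test $w\approx_N\tilde v$ is in coNP. So the lexicographically first suitable witness can be found with a $\Sigma_2^p$ oracle.

(i) Suppose $A$ holds. All table entries are true, so $A_T(v,y)$ has a solution in every round. By Lemma 4.1, step 2 succeeds with $w=v$. The algorithm returns true.

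(iii) Only shared symbols are read. ∎

For (ii), fix a model of $B$ and let $y'$ be the values of its local variables. Then $B_T(v,y')$ holds in every round. Call a round *revealing* if it adds to $T$ an argument tuple of an application of $B$ for which that symbol had no entry before. There are at most $k$ revealing rounds. We must show that fewer than $R$ rounds can be completed.

### 5.2 Correctness over the rationals

By (2), the witness found in step 2 satisfies $A_T(v,(Uv+u)/\delta)$. By Lemma 5.1, every completed round is revealing. So at most $k<R$ rounds are completed, which proves (ii) over $\mathbb Q$.

### 5.3 Correctness over the integers

The witness may now fail to be integral at $v$. We show that every completed round either is revealing or acquires part of a modulus on which $y'$ depends.

The *forms of $B_T$* are the differences of the two sides of its atoms. Call such a form *tight* if its absolute value at $(v,y')$ is at most $\tau$. Tight forms remain tight as $T$ grows. Hence the rank of their $y'$-parts never decreases, and it takes at most $k+1$ values.

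Whenever a new rank $r$ is reached, fix tight forms $\ell_1,\dots,\ell_r$ and $r$ coordinates of $y'$ that give a nonsingular $r\times r$ matrix. Let $\delta'\le\Gamma$ be the absolute value of its determinant, with $\delta'=1$ if $r=0$. Keep these choices until the rank changes.

**Lemma 5.3.** *A completed round in which $\gcd(\delta,\delta')$ divides $\Delta$ is revealing.*

*Proof.* Let $(U,u,\delta)$ and $w$ be as in step 2. We move $(v,y')$ slightly, to a point where $B_T$ still holds and the witness for $A_T$ is integral.

*A direction for $v$.* Call a form in $v$ *pinned* if its coefficients are bounded by $N_0$ and its absolute value at $v$ is at most $N_0\tau$. Let $\Lambda$ be the set of integer vectors orthogonal to the linear parts of all pinned forms.

If $\ell$ is pinned, then $\ell-\ell(v)$ has coefficients bounded by $N$ and vanishes at $v$. It therefore vanishes at $w$. Hence $e_0=(w-v)/\Delta$ lies in $\Lambda$.

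By Cramer's rule, $\Lambda$ is spanned over $\mathbb Q$ by at most $m$ of its vectors, with entries bounded by $(mN_0)^m$. Subtracting integer multiples of $\delta$ times these vectors from $e_0$, we obtain
$$e\in\Lambda,\qquad e\equiv e_0\pmod\delta,\qquad\|e\|_\infty\le E .$$
Since $\gcd(\delta,\delta')$ divides $\Delta$, the Chinese remainder theorem gives an integer $c$ with
$$0\le c<\Gamma^2,\qquad c\equiv\Delta\pmod\delta,\qquad c\equiv0\pmod{\delta'} .$$
Then $ce\equiv w-v\pmod\delta$.

*A direction for $y'$.* There is a unique $e'$, supported on the $r$ chosen coordinates, such that $\ell_1,\dots,\ell_r$ are constant along $(ce,e')$. It is integral because $\delta'$ divides $c$. By Cramer's rule, $\|(ce,e')\|_\infty\le E'$.

Let $\ell$ be any tight form. Its $y'$-part lies in the span of those of the $\ell_i$. By Cramer's rule there are integers $|c_i|\le\Gamma$ such that $\delta'\ell-\sum_ic_i\ell_i$ does not involve $y'$. This form has coefficients at most $(k+1)\Gamma H=N_0$. Its absolute value at $v$ is at most $(k+1)\Gamma\tau\le N_0\tau$. So it is pinned, and thus constant along $ce$. It follows that *every* tight form is constant along $(ce,e')$.

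*The new point.* For $s\in\{1,1+\delta,\dots,1+k^2\delta\}$, put
$$(v_s,y'_s)=(v,y')+s\,(ce,e') .$$
A form with coefficients bounded by $N_0$ changes by at most $(m+k)N_0sE'\le\tau$. Tight and pinned forms do not change at all. The other forms of $B_T$, and the other forms in $v$ with coefficients bounded by $N_0$, exceed $\tau$ in absolute value. They keep their signs.

Consequently $B_T(v_s,y'_s)$ holds, and $v_s\approx_{N_0}v\approx_{N_0}w$. Moreover $v_s\equiv w\pmod\delta$, so $y_s=(Uv_s+u)/\delta$ is integral. By (2), $A_T(v_s,y_s)$ holds.

*Back to the original point.* Each of the at most $k^2$ differences $(y_s)_i-(y'_s)_j$ is an affine function of $s$. If it is nonzero at $s=0$, it vanishes for at most one $s$. We have $k^2+1$ candidates for $s$. Choose one at which none of these functions vanishes, except those that vanish at $s=0$.

Apply Lemma 5.1 at $(v_s,y_s,y'_s)$. It gives an application of $A$ and an application of $B$ with equal arguments, for which the table encoded by $v_s$ has no entry.

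By the choice of $s$, these arguments are also equal at $s=0$. So the arguments of the $A$-application in $(Uv+u)/\delta$ are integers, and they equal those of the $B$-application in $y'$. This tuple has no entry in $T$, because its comparisons with the entries are atoms of $B_T$, whose forms kept their signs. Step 3 adds it. ∎

Now consider a round in which $\gcd(\delta,\delta')$ does not divide $\Delta$. Then $\gcd(\Delta\delta,\delta')$ is a proper multiple of $\gcd(\Delta,\delta')$. For each of the at most $k+1$ choices of $\delta'$, this can happen at most $\log_2\Gamma$ times. By Lemma 5.3, all other completed rounds are revealing.

So at most $k+(k+1)\log_2\Gamma<R$ rounds are completed, and the algorithm returns false. This proves (ii) over $\mathbb Z$ and completes the proof of Theorem 5.2. ∎

### 5.4 Discussion

**Corollary 5.4.** *Consider unsatisfiable pairs of size $n$ in $\mathcal{LA}(\mathbb Z)\cup\mathcal{EUF}$ or $\mathcal{LA}(\mathbb Q)\cup\mathcal{EUF}$.*

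*(a) With symbolic division, they have interpolants with $n^{O(1)}$ numeric nodes and divisors of $n^{O(1)}$ bits.*

*(b) If $\mathrm{NP}\subseteq\mathrm{P/poly}$, these interpolants have total size $n^{O(1)}$. If $\mathrm P=\mathrm{NP}$, they can be constructed in polynomial time.*

*(c) Without symbolic division, the worst-case interpolant size is $2^{n^{\Theta(1)}}$.*

*Proof.* Part (a) is Theorem 5.2. Under the hypotheses of (b), the control has polynomial-size circuits or runs in polynomial time, respectively. For the upper bound in (c), implement the control by its truth table, and replace each symbolic division by a case distinction over all divisors. The lower bound is Theorem 3.3. ∎

Part (a) should be compared with Theorem 3.3, whose bound concerns the divisors alone and holds however large the Boolean part is.

Over $\mathbb Z$, the proof of Theorem 5.2 has to use the existence of $B$. The strongest interpolant can remain exponential.

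**Proposition 5.5.** *Let $\psi_n(x)$ be obtained from $A_n$ by existentially quantifying all variables except $x$. Every circuit equivalent to $\psi_n$ has size $\Omega(2^n)$, even with products and symbolic division.*

*Proof.* The formula says that $x$ has a divisor in $[2^n,2^{n+1})$. By Lemma 3.2, the circuit is constant on large $x\equiv1\pmod D$, for some $D$ with $\log_2D$ at most its size.

This progression contains large numbers congruent to $1$ modulo $(2^{n+1})!$, so the constant value is false. The progression therefore contains no large multiple of any prime in $[2^n,2^{n+1})$. Every such prime must divide $D$, so $\log_2 D=\Omega(2^n)$. ∎

## 6. Conclusions and Future Work

We have identified the arithmetic obstacle to short interpolants. In $\mathcal{LA}(\mathbb Q)$ there is none, and interpolation reduces to the propositional case. Adding integrality or uninterpreted functions forces exponential size in the standard language, even for formulas with linear-length proofs. Allowing division by a computed binary number removes this obstacle for every pair.

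Three limitations remain. First, Theorem 5.2 bounds the size of interpolants but is not an efficient algorithm, because its control uses an oracle. It would be useful to read the control off the proofs that solvers produce. Second, we do not know whether propositional Craig interpolation alone can replace that oracle, as it does in Theorem 4.3. Third, the proofs of Lemma 3.1 use mixed inequalities, so they do not settle the case in which the only mixed atoms are interface equalities.
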